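# Strong Field Scattering of a Fast Cosmic String by a Rotating Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long straight test string that passes a Kerr black hole with velocity $v=\tanh\beta$ and impact parameter $b$ is left displaced by a distance $\kappa$. In the strong field regime $\kappa$ has been known only from simulations. We determine it analytically for large $\beta$, with no expansion in $M/b$ or in the spin: $\kappa=K\sinh\beta+H+o(1)$. Here $K$ and $H$ are explicit integrals over a space curve built from the outgoing directions of light rays. We prove that the string escapes and forms a kink and an anti-kink whenever this curve has no self-intersection. We verify this condition for all $b>3\sqrt3M$ if the black hole does not rotate, and for $b\ge9M$ at any spin. The result explains a power law previously fitted to numerical data, and gives a log-periodic law near capture.

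## 1 Introduction

Cosmic strings are line defects that may have been left by phase transitions in the early Universe [1]. Their dimensionless tension is tiny, so a string near a black hole can be treated as a test object. Its equations of motion are nevertheless nonlinear partial differential equations.

In the standard scattering problem an infinite straight string is parallel to the spin axis of a black hole of mass $M$ and angular momentum $aM$. It approaches with velocity $v=\tanh\beta$ and impact parameter $b$. After the encounter two kinks run outwards, and the string between them is displaced by $\kappa$.

De Villiers and Frolov [2] found $\kappa=2\pi M\sinh\beta$ at first order in $M$. Page [3] added the $M^2$ term that dominates at low velocity. Strong field scattering was computed numerically for Schwarzschild in [4], and for Kerr by Snajdr, Frolov and De Villiers [5], who fitted the spin dependence by power laws. Capture was studied numerically in [6,7]. The ultrarelativistic shock wave solution of [4] only reproduces the first order displacement. Global existence in Schwarzschild is known under a smallness condition on the data [8].

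It was noted in [3,6] that the pieces of a fast string move almost along null geodesics. The same idea underlies null strings and the expansion around them [9–12], and it is our starting point. It is not sufficient, because it fails at late times. A null string is deflected without bound, whereas $\kappa$ is reached only after tension has acted at leading order. Tension may even pull the string back to the black hole.

We control the motion for all times and prove that
$$\kappa=K(a,b)\sinh\beta+H(a,b)+o(1),\qquad\beta\to\infty,$$
with $K$ and $H$ given in (5.2) and (5.3). Both are exact in $M/b$ and $a/M$. To our knowledge this is the first analytic strong field formula for $\kappa$. As in [4,5,7], the string is allowed to cross itself without reconnecting.

Section 2 gives the equations of motion, and section 3 the initial conditions and light rays. Section 4 describes the string profiles and the condition for escape. Section 5 derives the scattering data, and section 6 discusses the results. The main estimates are proved in the appendix.

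## 2 Equations of motion

### 2.1 String equation of motion

We use geometric units and conformal worldsheet coordinates $(\tau,\sigma)$. Define
$$\epsilon=1/\sinh\beta,\qquad\lambda=\tau/\epsilon,\qquad D_\pm=\partial_\lambda\pm\epsilon\partial_\sigma,\qquad L^\mu_\pm=D_\pm X^\mu .$$
The Nambu–Goto equations and constraints are
$$D_\mp L_\pm^\mu=F^\mu\equiv-\Gamma^\mu(L_+,L_-),\qquad g(L_\pm,L_\pm)=0,\tag{2.1}$$
where $\Gamma^\mu$ is the symmetric bilinear form of Christoffel symbols. At $\epsilon=0$ they describe null geodesics.

Bold letters denote spatial parts. The straight string in flat spacetime is
$$\mathbf X_0=(\lambda,b,\sigma),\qquad L_\pm=\ell_\pm\equiv(\sqrt{1+\epsilon^2},1,0,\pm\epsilon).$$

### 2.2 Force in the weak field region

Let $(T,r,\theta,\phi)$ be Boyer–Lindquist coordinates, with $|a|\le M$ and $\Delta=r^2-2Mr+a^2$. As in [5], put $R=r-M$, and let
$$(X,Y,Z)=R(\sin\theta\cos\phi,\,-\sin\theta\sin\phi,\,\cos\theta).$$
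With this orientation and $b>0$, positive $a$ means prograde motion. The horizon is at $r_+=R_++M$.

At large $R$ one has $g_{\mu\nu}=\eta_{\mu\nu}+2\varphi\delta_{\mu\nu}+O(R^{-2})$, with $\varphi=M/R$. Hence $F=F_N+\mathcal Q$, where
$$\mathbf F_N=(L_+^TL_-^T+\mathbf L_+\!\cdot\mathbf L_-)\nabla\varphi-\mathbf L_+(\mathbf L_-\!\cdot\nabla\varphi)-\mathbf L_-(\mathbf L_+\!\cdot\nabla\varphi).\tag{2.2}$$
For bounded $L_\pm$, and away from the horizon, $F=O(R^{-2})$ and $\mathcal Q=O(R^{-3})$. Each spatial derivative gains a factor $1/R$. The $Y$ component has the form
$$F^Y=pY+q_+L_+^Y+q_-L_-^Y+\mathcal Q^Y,\qquad p=O(R^{-3}),\quad q_\pm=O(R^{-2}).\tag{2.3}$$
On the straight string $F_N$ equals
$$F_0=\big(2\sqrt{1+\epsilon^2}\,\varphi_{,X},\ 0,\ 2\varphi_{,Y},\ 2(1+\epsilon^2)\varphi_{,Z}\big).\tag{2.4}$$

In estimates we set $M=1$ and write
$$\zeta=1+|\lambda|+|\sigma|,\qquad\langle s\rangle=1+|s|.$$
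The positive constants $C,c$ depend only on $a$ and $b$, and $\|\cdot\|_1$ is the $L^1$ norm in $\sigma$.

## 3 String scattering by a Kerr black hole

### 3.1 Initial conditions

The string that is straight in the infinite past is the retarded solution
$$L_\pm=\ell_\pm+\mathcal I_\pm F,\qquad\mathbf X=\mathbf X_0+\mathcal G\mathbf F,\tag{3.1}$$
where
$$\mathcal I_\pm f=\int_0^\infty f(\lambda-l,\sigma\pm\epsilon l)\,dl,\qquad\mathcal Gf=\frac12\int_0^\infty l\,dl\int_{-1}^1f(\lambda-l,\sigma+\epsilon lx)\,dx .$$
We require that, for some $\Lambda$, the norm
$$\sup_{\lambda\le-\Lambda}\big(|\mathbf X-\mathbf X_0|+\zeta|L_+-\ell_+|+\zeta|L_--\ell_-|\big)\tag{3.2}$$
be finite. Section A.1 shows that exactly one such solution exists.

Since $D_\pm\mathcal G=\mathcal I_\pm$, this solution is a $C^1$ worldsheet obeying the dynamical equations, with $T$ recovered from $D_\pm T=L_\pm^T$. The constraints hold because $g(L_\pm,L_\pm)$ is constant along $D_\mp$ and vanishes in the past. By uniqueness the solution is symmetric under $(\sigma,Z)\to(-\sigma,-Z)$.

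### 3.2 Light rays

A bar denotes the solution at $\epsilon=0$. Its point $\sigma=s$ follows a light ray with unit energy, axial angular momentum $b$ and Carter constant $s^2$. Put
$$A=b^2+s^2-a^2,\qquad B=(b-a)^2+s^2,\qquad u=\cos\theta .$$
With $d\xi=d\lambda/(r^2+a^2u^2)$, Carter's equations [13] read
$$\Big(\frac{dr}{d\xi}\Big)^2=\mathcal R\equiv r^4-Ar^2+2MBr-a^2s^2,\qquad\Big(\frac{du}{d\xi}\Big)^2=s^2-Au^2-a^2u^4 .\tag{3.3}$$
At past infinity, $\xi=0$, we have $u=0$ and $du/d\xi=s$.

The equatorial ray is captured if $b<b_{\rm ph}$ and escapes if $b>b_{\rm ph}$, where
$$b_{\rm ph}=6M\cos\big[\tfrac13\arccos(-a/M)\big]-a .$$
In the second case it turns at a simple root $r_*>r_+$, and all the other rays escape too. Indeed, for $s\ne0$ we have $\mathcal R(0)\le0$, $\mathcal R(r_+)\ge0$ and $\mathcal R(r_*)<0$. The quartic therefore has exactly one root $r_0>r_*$, and it is simple.

The outgoing direction is given by elliptic quadratures:
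$$\mathbf n(s)=\big(\sqrt{1-u^2}\cos\psi,\ -\sqrt{1-u^2}\sin\psi,\ u\big)\Big|_{\xi=\Xi},\qquad\Xi=2\int_{r_0}^\infty\frac{dr}{\sqrt{\mathcal R}},\tag{3.4}$$
$$\psi=-\pi+\int_0^\Xi\frac{b\,d\xi}{1-u^2}+\int_0^\Xi\frac{a(2Mr-ab)}{\Delta}\,d\xi .\tag{3.5}$$

## 4 String profiles for strong field scattering

### 4.1 General picture

The scattering is governed by the space curve
$$\mathbf N(s)=\int_0^s\mathbf n(s')\,ds' .$$
We say that the *no-return condition* holds if this curve has no self-intersection.

**Theorem 1.** Fix $a$ and $b$, and let $\beta$ be sufficiently large.

(i) If $b<b_{\rm ph}$, the string is captured.

(ii) If $b>b_{\rm ph}$ and the no-return condition holds, the string exists for all $\tau$ and escapes, with $R-R_+\ge c\zeta$. For $\lambda\ge0$, uniformly in $\sigma$,
$$L_\pm=\big(1,\mathbf n(\sigma\pm\tau)\big)+O\big(\epsilon|\ln\epsilon|+\langle\lambda\rangle^{-1}\big),\tag{4.1}$$
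$$\mathbf X=\sigma\mathbf e_Z+\frac{\mathbf N(\sigma+\tau)-\mathbf N(\sigma-\tau)}{2\epsilon}+O\big(\tau|\ln\epsilon|+\ln(2+\lambda)\big).\tag{4.2}$$
The transverse force obeys
$$\|F^Y\|_1\le C\langle\lambda\rangle^{-2},\qquad\|F^Y-\bar F^Y\|_1\le\begin{cases}C\epsilon^2\langle\lambda\rangle^{-2},&\lambda\le0,\\ C\epsilon^2\langle\tau\rangle^{-2},&\lambda\ge0.\end{cases}\tag{4.3}$$
For each fixed $\tau>0$,
$$\lim_{S\to\infty}\ \limsup_{\epsilon\to0}\ \epsilon^{-2}\int_{|\sigma|>S}|F^Y-\bar F^Y|\,d\sigma=0 .\tag{4.4}$$

The proof is in the appendix. Equation (4.2) explains the no-return condition. Positions on the scattered string are magnified chords of $\mathbf N$, so a vanishing chord signals a second approach to the black hole.

### 4.2 Non-rotating black hole

**Proposition 1.** For $a=0$ the no-return condition holds for every $b>b_0\equiv3\sqrt3M$.

*Proof.* Put $\rho=\sqrt{b^2+s^2}$ and $\tan\alpha=s/b$. In terms of the light bending angle $\chi(\rho)=\rho\Xi-\pi$,
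$$\mathbf n=(\cos\chi,\,-\sin\chi\cos\alpha,\,-\sin\chi\sin\alpha).\tag{4.5}$$
In $\Xi$, substitute $y=(\rho/r)\sqrt{1-2M/r}$ and invert by Lagrange's formula. This gives the known series for $\chi$ (compare [14]),
$$\chi=\sum_{n\ge1}\chi_n\Big(\frac M\rho\Big)^n,\qquad\chi_n=\frac{2^n\sqrt\pi\,\Gamma(\frac{3n+1}2)}{n!\,\Gamma(\frac n2+1)} .\tag{4.6}$$
The numbers $d_n=n\chi_n/(3\sqrt3)^n$ satisfy $d_{n+2}/d_n=1+5/[9n(n+2)]$, and Stirling's formula gives $d_n=1+O(1/n)$. Hence $0<d_n<1$, and
$$0<\chi<-\ln(1-b_0/\rho),\qquad\rho|\chi'(\rho)|\le b_0/(\rho-b_0).\tag{4.7}$$

Since $b>b_0$, it follows that $|s\,\partial_s\chi|\le\cos\alpha(1+\cos\alpha)$. Also $s\,\partial_s\alpha=\sin\alpha\cos\alpha$. Therefore
$$|s\,\mathbf n'(s)|^2\le2\cos^2\alpha\,(1+\cos\alpha)\le4 .$$
So for $s>0$ the angle between $\mathbf n(se^{-x/2})$ and $\mathbf n(se^{-x_0/2})$ is at most $|x-x_0|$, and
$$\mathbf n(se^{-x_0/2})\cdot\mathbf N(s)\ge\frac s2\int_0^\infty\cos\big(\min(|x-x_0|,\pi)\big)e^{-x/2}dx .$$
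The choices $x_0=0$ and $x_0=\pi/2$ give
$$\mathbf n(s)\cdot\mathbf N(s)\ge\tfrac s5(1-4e^{-\pi/2})>0,\qquad|\mathbf N(s)|\ge\tfrac{2s}5(1-2e^{-3\pi/4})>0.32\,s .\tag{4.8}$$

Thus $|\mathbf N|$ increases strictly with $|s|$. By symmetry $\mathbf N(-s)=(-N_X,-N_Y,N_Z)(s)$. A self-intersection therefore requires $N_X(s)=N_Y(s)=0$ for some $s>0$.

Suppose this happens. For $s'>0.31b$ we have $\cos\alpha<1-e^{-\pi}$, so (4.7) gives $\chi<\pi$, and $N_Y$ is monotonic there. As $N_Y(s)=0$ and $|n_Y|\le1$, this implies $|N_Y(s')|\le0.31b$ on $[0,s]$. Integrating $n_Z=(s'/b)n_Y$ by parts gives
$$|\mathbf N(s)|=|N_Z(s)|=\frac1b\Big|\int_0^sN_Y\,ds'\Big|\le0.31\,s,$$
which contradicts (4.8). ∎

So at every fixed $b\ne3\sqrt3M$, a sufficiently fast string has the same fate as the photon. This proves the behaviour found in [6].

### 4.3 Rotating black hole

**Proposition 2.** The no-return condition holds for all $|a|\le M$ and $b\ge9M$.

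*Proof.* Set $M=1$. By continuity it suffices to bound $\psi$ for $s\ne0$. We have $A\ge80$ and $B\le5A/4$. Hence $\mathcal R(7)\le2401-31.5A<0$, and $r_0>7$.

With $w=1/r$, equations (3.3) give
$$w''=-(A-3Bw+2a^2s^2w^2)\,w,\qquad u''=-(A+2a^2u^2)\,u .$$
The first bracket lies in $[\frac{13}{28}A,A]$ and the second in $[A,\frac{41}{40}A]$. Let $\Xi_0$ be the half period of $u$. Sturm comparison gives
$$\Xi_0\le\Xi<\tfrac32\Xi_0,\qquad\Xi\le\pi\sqrt{28/(13A)} .$$

Put $d\Phi=b\,d\xi/(1-u^2)$ and $z=\cot\theta$. Then
$$\frac{d^2z}{d\Phi^2}=-\Big[1-\frac{a^2}{b^2(1+z^2)^2}\Big]z .$$
Over a half period $\Phi$ thus grows by between $\pi$ and $9\pi/\sqrt{80}$. The oscillation is symmetric about its extrema, so the first integral in (3.5) lies in $[\pi,1.51\pi]$.

The second integral has modulus at most $\Xi(14+b)/35<0.11\pi$. Hence $-0.11\pi\le\psi\le0.62\pi$, and
$$n_X-n_Y=\sqrt{1-u^2}\,(\cos\psi+\sin\psi)>0 .$$
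So $N_X-N_Y$ is strictly increasing. ∎

## 5 Late time scattering data

In this section we assume the hypotheses of Theorem 1(ii).

### 5.1 Displacement parameter

By (3.1), $Y-b$ is the integral of $F^Y/2\epsilon$ over the past light cone on the worldsheet. This cone fills the plane as $\tau\to\infty$, and $F^Y$ is integrable by (4.3). So $Y\to b-\kappa$ at every fixed $\sigma$, with
$$\kappa=-\frac1{2\epsilon}\iint F^Y\,d\lambda\,d\sigma .\tag{5.1}$$
Also, (3.1) and $R\ge c\zeta$ give $|L_\pm-\ell_\pm|\le C/\langle\sigma\pm\tau\rangle$. The central part of the string thus becomes straight again and regains its initial velocity.

**Theorem 2.** As $\beta\to\infty$, one has $\kappa=K\sinh\beta+H+o(1)$, where
$$K=-\frac12\int_{-\infty}^\infty n_Y(s)\,ds,\tag{5.2}$$
$$H=M\iint_{s_1<s_2}\frac{(1+\mathbf n_1\!\cdot\mathbf n_2)P_Y-n_{1Y}\,\mathbf n_2\!\cdot\mathbf P-n_{2Y}\,\mathbf n_1\!\cdot\mathbf P}{|\mathbf P|^3}\,ds_1ds_2 .\tag{5.3}$$
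Here $\mathbf n_i=\mathbf n(s_i)$ and $\mathbf P=\mathbf N(s_2)-\mathbf N(s_1)$. Both integrals converge absolutely.

*Proof.* Along a light ray $\int\bar F^Yd\lambda=n_Y(s)$. Hence (5.1) and (4.3) give
$$\kappa-\frac K\epsilon=-\frac12\int_0^\infty d\tau\int d\sigma\ \epsilon^{-2}(F^Y-\bar F^Y)+O(\epsilon).$$
Fix $\tau>0$ and put $s_{1,2}=\sigma\mp\tau$. By (4.1) and (4.2), $\epsilon\mathbf X\to\mathbf P/2\ne0$ and $L_\pm\to(1,\mathbf n_{2,1})$, uniformly for bounded $\sigma$.

The force $F_N$ is homogeneous of degree $-2$ in $\mathbf X$, and $\mathcal Q=O(\epsilon^3)$. By (2.2), $\epsilon^{-2}F^Y$ therefore tends to $-4M$ times the integrand of (5.3). Similarly $\epsilon^{-2}\bar F^Y\to0$, because (2.2) vanishes for radial null motion.

We may take the limit under the $\sigma$ integral by (4.4), and under the $\tau$ integral by (4.3). Fatou's lemma gives absolute convergence. Finally, $d\tau\,d\sigma=\frac12ds_1ds_2$. ∎

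The term $K$ comes from the passage through the strong field. The term $H$ accumulates much later, at distances of order $M\sinh\beta$, where tension has turned the string away from radial motion.

### 5.2 Form of the kinks

**Theorem 3.** For $\tau>0$, uniformly in $\sigma$ and in large $\beta$,
$$Y=b+\kappa-k(\tau+\sigma)-k(\tau-\sigma)+O(1/\tau),\tag{5.4}$$
with $k(-\infty)=0$ and $k(+\infty)=\kappa$. The profile is
$$k(x)=-\frac{\sinh\beta}2\int_{-\infty}^xn_Y(s)\,ds+O(M\beta).\tag{5.5}$$

*Proof.* Define $k(x)$ by restricting the integral (5.1) to $\epsilon\lambda+\sigma<x$. Let $\Theta_\pm$ be the indicator functions of the regions $\tau'\pm\sigma'<\tau\pm\sigma$. The past cone has indicator
$$\Theta_+\Theta_-=\Theta_++\Theta_--1+(1-\Theta_+)(1-\Theta_-).$$
Since $F^Y$ is even in $\sigma$, the first three terms give the terms displayed in (5.4). The last is supported in $\tau'\ge\tau$, so by (4.3) it contributes at most $C/\tau$.

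Replacing $F^Y$ by $\bar F^Y$ changes $k$ by $O(1)$. Both $|\bar F^Y|$ and $\|\bar F^Y\|_1$ are at most $C\langle\lambda\rangle^{-2}$. Replacing the region $\epsilon\lambda+\sigma<x$ by $\sigma<x$ therefore changes $k$ by at most
$$C\epsilon^{-1}\int\min(\epsilon|\lambda|,1)\langle\lambda\rangle^{-2}d\lambda=O(|\ln\epsilon|).$$
This proves (5.5). ∎

For $b\gg M$ one has $n_Y\simeq-4Mb/(b^2+s^2)$, and (5.5) reduces to the arctangent kink of [4].

### 5.3 Dependence on impact parameter and spin

**No rotation.** By (4.5), $K$ is an Abel transform of the sine of the bending angle:
$$K=b\int_b^\infty\frac{\sin\chi(\rho)\,d\rho}{\sqrt{\rho^2-b^2}}=2\pi M+\frac{15\pi M^2}{4b}+\frac{8\pi M^3}{b^2}+\frac{515\pi M^4}{32b^3}+\dots\tag{5.6}$$
The series follows from (4.6) and converges for all $b>b_0$. At $\beta=3$ and $b=8M$ the terms shown give $K\sinh\beta\approx83M$. The value reported in [4] is $79M$, while first order theory gives $63M$.

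**Near capture.** Put $y=\rho^2/b_0^2-1$, $\eta=b^2/b_0^2-1$ and $G(y)=\sin\chi/\sqrt{1+y}$. Then $K=b\int_0^\infty G(x^2+\eta)\,dx$.

The estimate $d_n=1+O(1/n)$ reproduces Darwin's logarithmic divergence of $\chi$ [15]. It gives $G=\sin(\chi_*-\ln y)+G_1(y)$ with a constant $\chi_*$. The remainder obeys $|G_1'|\le C(1+|\ln y|)$ for $y\le1$ and $|G_1'|\le C/y$ for $y\ge1$, so it changes $K$ by $O(M\eta)$. For the first term we use
$$\int_0^\infty\big[(1+x^2)^{-i}-x^{-2i}\big]dx=\frac{\sqrt\pi\,\Gamma(i-\frac12)}{2\Gamma(i)},$$
whose squared modulus is $\frac\pi5\tanh\pi$. With a constant phase $\phi_0$, the result is
$$K(b)=K(b_0)+b_0\sqrt{\tfrac\pi5\,\eta\tanh\pi}\ \sin(\phi_0-\ln\eta)+O(M\eta).\tag{5.7}$$
So $K$ stays finite at the capture threshold and oscillates infinitely often as the threshold is approached.

**Rotation.** To first order in $a$, the function $\mathcal R$ is that of Schwarzschild with mass $M(1-2ab/\rho^2)$. This changes $\chi$ by $2ab\chi'/\rho$. The last term of (3.5) adds a rotation about the spin axis by an angle $a\Omega(\rho)$.

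To the same order, the radial action $2\int\sqrt{\mathcal R}\,dr/\Delta$ has derivatives $-\rho\Xi$ and $-a\Omega$ with respect to $\rho$ and $b$. Equality of its mixed derivatives gives $\Omega'=2\chi'/\rho$, so
$$\Omega=\sum_{n\ge1}\frac{2n}{n+1}\,\frac{\chi_nM^n}{\rho^{n+1}} .$$
The argument of section A.2 also gives $|\partial_a\mathbf n|\le C\langle s\rangle^{-2}$, so we may differentiate (5.2) under the integral:
$$\partial_aK\big|_{a=0}=\int_0^\infty\cos\chi\,\Big(\Omega+\frac{b^2\Omega'}{\rho}\Big)ds=-\frac{5\pi M^2}{b^2}-\frac{28\pi M^3}{b^3}-\frac{1343\pi M^4}{12b^4}-\dots\tag{5.8}$$

In [5] the coefficient of $-a/M$ in $\kappa$ was fitted at $\beta=3$ by $631.6\,b^{-2.35}$, in units $M=1$. The three terms of (5.8) compare with this fit as follows.

| $b/M$ | 12 | 25 | 40 |
|---|---|---|---|
| $-\sinh\beta\,\partial_aK$ | 1.77 | 0.317 | 0.113 |
| fit of [5] | 1.84 | 0.328 | 0.109 |

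The comparison omits $H$ and the $o(1)$ term, but it has no free parameter and agrees to about 4%. It indicates that the fitted exponent is the effective slope of a series beginning with $b^{-2}$.

## 6 Discussion

For fast strings, the kink and anti-kink picture of [5] is now a consequence of the full nonlinear equations. The displacement is determined up to an error that vanishes as $v\to1$, although $\kappa$ itself diverges in that limit. For a non-rotating black hole the result covers every impact parameter above the photon threshold.

Two restrictions remain. First, the results are asymptotic in $\beta$. They give no explicit lower bound on $\beta$ and do not cover moderate velocities. Second, for $a\ne0$ and $b_{\rm ph}<b<9M$ they are conditional on the no-return condition, which can be tested from (3.4) and (3.5).

Snajdr and Frolov [7] observed a separate island of escape for fast prograde strings near extremal rotation. Self-intersections of $\mathbf N$ are a natural candidate for the capture band bordering it. We have not proved this connection.

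## Appendix A. Proof of Theorem 1

### A.1 Incoming region

Let $\epsilon\le1/2$ and $\lambda\le0$. At the integration points of $\mathcal I_\pm$ and $\mathcal G$, the weight is at least $\zeta+l/2$. Hence
$$|f|\le\zeta^{-3}\quad\Longrightarrow\quad|\mathcal I_\pm f|\le C\zeta^{-2},\qquad|\mathcal Gf|\le C\zeta^{-1}.\tag{A.1}$$

Write $F=F_0+h$. By (2.4), $|\mathcal I_\pm F_0|\le C/\zeta$, and (A.1) applies to $\varphi_{,Y}$. For the remaining component, the inner integral in $\mathcal G$ gives
$$\mathcal G\varphi_{,Z}=-2\sigma\int_0^\infty\frac{l\,dl}{R_1R_2(R_1+R_2)},\qquad R_{1,2}^2=(\lambda-l)^2+b^2+(\sigma\pm\epsilon l)^2 .\tag{A.2}$$
This is even in $\epsilon$. It and its first two $\epsilon$ derivatives are $O(|\sigma|/\zeta)$.

So the first iterate of (3.1) has norm (3.2) at most some $C_0$, independent of $\epsilon$ and $\Lambda$. On the ball of radius $2C_0$, both $|h|$ and its Lipschitz constant are at most $C\zeta^{-3}$. By (A.1) the iteration contracts with constant $C/\Lambda$. We fix $\Lambda$ large and obtain a solution. The same argument on larger balls gives uniqueness.

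At $\epsilon=0$ the argument works ray by ray, wherever $\lambda\le0$ and $\zeta$ is large. Each $s$ derivative of the equations gains a factor $1/\zeta$. For $j\le2$ this gives
$$|\partial_s^j(\bar{\mathbf X}-\mathbf X_0)|+\zeta|\partial_s^j(\bar L-\ell)|+\zeta^2|\partial_s^j\bar L^Y|+\zeta^3|\partial_s^j\bar h|\le C\zeta^{-j}.\tag{A.3}$$

Define
$$J=e_Z+\int_{-\infty}^\lambda\partial_s\bar L\,d\lambda',\qquad\delta\mathbf X=\mathbf X-\bar{\mathbf X},\qquad V_\pm=L_\pm-\bar L\mp\epsilon J .$$
Insert into (3.1) the trial functions $\bar{\mathbf X}$ and $\bar L\pm\epsilon J+(\sqrt{1+\epsilon^2}-1)e_T$. Since $F$ is symmetric and bilinear in $L_\pm$, the terms odd in $\epsilon$ cancel, and $h=\bar h+O(\epsilon^2\zeta^{-3})$.

Now expand the operators in $\epsilon$. The first order term of $\mathcal G$ vanishes. That of $\mathcal I_\pm\bar F$ is $\pm\epsilon(J-e_Z)$. By (A.2) and (A.3) the remainders have norm $O(\epsilon^2)$. The trial functions thus solve (3.1) up to $O(\epsilon^2)$, and by contraction they are $O(\epsilon^2)$ close to the solution.

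Finally $F_0^Y$ does not depend on $\epsilon$, and it is $O(\zeta^{-3})$. For $\lambda\le-\Lambda$ we conclude that
$$|\delta\mathbf X|+|V_\pm|+\zeta^2|V_\pm^Y|+\zeta^3|F^Y-\bar F^Y|\le C\epsilon^2,\qquad|F^Y|\le C\zeta^{-3}.\tag{A.4}$$

### A.2 Light rays

We use one form of Gronwall's inequality repeatedly. Suppose that $y_0,y_1,f\ge0$ satisfy, for $t\ge t_0\ge1$,
$$y_0(t)\le y_0(t_0)+\int_{t_0}^ty_1\,dt',\qquad y_1(t)\le y_1(t_0)+\int_{t_0}^t\Big(\frac{Cy_1}{t'^2}+\frac{Cy_0}{t'^3}+f\Big)dt' .$$
Inserting $y_0\le y_0(t_0)+t\sup_{[t_0,t]}y_1$ leaves the integrable kernel $t^{-2}$. Therefore
$$y_1(t)\le C\Big(y_1(t_0)+\frac{y_0(t_0)}{t_0^2}+\int_{t_0}^tf\,dt'\Big).\tag{A.5}$$

Let $b>b_{\rm ph}$. Then $|\bar L|\le C$ and $\bar R-R_+\ge c\zeta$. For bounded $s$ this follows from section 3.2 and continuous dependence on $s$. For large $|s|$ it follows by a continuity argument: as long as $\bar R\ge c\zeta$, integrating $|\bar F|\le C\zeta^{-2}$ gives $|\bar L-\ell|\le C/|s|$. The same integration shows that $\bar L=(1,\mathbf n)+O(1/\zeta)$ for $\lambda\ge0$, and that $\mathbf n\to\mathbf e_X$ as $|s|\to\infty$.

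Apply (A.5) from $\lambda=0$, with $t=\zeta$ and initial bounds (A.3), in three ways:

- to the first $s$ derivatives of $(\bar{\mathbf X},\bar L)$, with $f=0$;
- to the second derivatives, with $f=C\langle s\rangle^{-2}\zeta^{-2}$;
- to $(\bar Y,\bar L^Y)$, using (2.3), with $f=C\zeta^{-3}$.

This yields
$$|\partial_s\bar L|+|\partial_s^2\bar L|+|\bar L^Y|\le C\langle s\rangle^{-2}.$$
From now on $t=1+\Lambda+\lambda\ge1$. Integration gives
$$|J|+|\bar Y|\le C(1+t\langle s\rangle^{-2}),\qquad|J^Y|+|\partial_sJ|\le Ct\langle s\rangle^{-2},\qquad|\Gamma(J,J)|\le C\langle s\rangle^{-2}.\tag{A.6}$$

### A.3 Passage near the black hole

The differences obey the exact equations
$$\partial_\lambda\delta\mathbf X=\tfrac12(\mathbf V_++\mathbf V_-),\qquad D_\mp V_\pm=F-\bar F+\epsilon^2\partial_sJ .\tag{A.7}$$
On the comparison functions $(\bar{\mathbf X},\bar L\pm\epsilon J)$ the force equals $\bar F+\epsilon^2\Gamma(J,J)$.

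We work either on the whole line, with $S=0$, or on the wings $|\sigma|\ge S+\epsilon t$. Both domains contain their own past characteristics. Put
$$m(t)=\epsilon^2\big(1+t^2/\langle S\rangle\big).$$

As long as $m\le1$, $|V_\pm|\le1$ and $|\delta\mathbf X|/t$ is small, the string stays in $R-R_+\ge c\zeta$, and
$$|F-\bar F|\le C\big(|V|t^{-2}+|\delta\mathbf X|t^{-3}+\epsilon^2\langle s\rangle^{-2}\big).$$
Integrate (A.7) along characteristics. Apply (A.5) to the supremum norms, with data (A.4) and $f=C\epsilon^2t/\langle S\rangle$. We get
$$|V_\pm|+|\delta\mathbf X|/t\le Cm,\qquad|F-\bar F|\le Cm/t^2 .\tag{A.8}$$
This improves the assumed bounds as long as $m\le m_0$, for a small constant $m_0$. The system is semilinear, so the solution continues throughout this range. On the whole line it reaches a time $t_1$ of order $1/\epsilon$.

Next we estimate $L^1$ norms on the same domains. Let $W=\delta Y-\delta Y|_{t=1}$. By (A.8), the coefficients $p$, $q_\pm$ and $\mathcal Q^Y$ in (2.3) differ from their values on the comparison functions by $O(m\zeta^{-3})$, $O(m\zeta^{-2})$ and $O(m\zeta^{-3})$. We also have $\|\zeta^{-3}\|_1\le Ct^{-2}$ and $\|\bar L^Y\pm\epsilon J^Y\|_1\le C$. Together with (A.6) this gives
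$$\|F^Y-\bar F^Y\|_1\le C\big(\|V^Y\|_1t^{-2}+\|W\|_1t^{-3}+mt^{-2}\big).$$
Apply (A.5) with $f=C(mt^{-2}+\epsilon^2t/\langle S\rangle)$. It gives $\|V^Y\|_1\le Cm$, and hence
$$\|F^Y-\bar F^Y\|_1\le C\epsilon^2\big(t^{-2}+\langle S\rangle^{-1}\big).\tag{A.9}$$
With (A.4), the case $S=0$ proves the second bound in (4.3) up to $t_1$. At any fixed $\tau$ the condition $m\le m_0$ holds for large $S$ and small $\epsilon$, so (A.9) also proves (4.4).

If $b<b_{\rm ph}$, the central ray crosses the future horizon at finite $\lambda$. Use the argument leading to (A.8) in ingoing Kerr coordinates, on a thin bounded trapezoid around $\sigma=0$. The string converges to the rays there as $\epsilon\to0$, so it also crosses the horizon. This proves (i).

### A.4 Outgoing region

Along a characteristic, the derivative of $L_\pm-\bar L(\lambda,\sigma\pm\epsilon\lambda)$ is $F(\lambda,\sigma)-\bar F(\lambda,\sigma\pm\epsilon\lambda)$. By (A.8) and $|\partial_s\bar F|\le Ct^{-2}$, this is $O(\epsilon/t)$ for $t\le t_1$. Integration gives (4.1) up to $t_1$. Integrating $\partial_\lambda\mathbf X=\frac12(\mathbf L_++\mathbf L_-)$ then gives (4.2).

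The mean of $\mathbf n$ over $[s_1,s_2]$ is continuous, has unit length when $s_1=s_2$, and tends to $\mathbf e_X$ as $|s_1|+|s_2|\to\infty$. The no-return condition therefore implies
$$|\mathbf N(s_2)-\mathbf N(s_1)|\ge c_1|s_2-s_1|\tag{A.10}$$
for some $0<c_1\le1/2$.

For $t\ge t_1$, assume that $|L_\pm|\le2$ and $R\ge c_1\lambda/2$. Then $|F|\le C\lambda^{-2}$, and $L_\pm$ changes by only $O(\epsilon)$ along each characteristic. So (4.1) and (4.2) persist. The error in (4.2) is now $O(\lambda\epsilon|\ln\epsilon|)$, which is much smaller than $\lambda$.

Choose $S_0$ such that $n_X\ge1/2$ for $|s|\ge S_0$. There are two cases.

- If $|\sigma|\ge S_0+\tau$, the $X$ component of (4.2) gives $R\ge(\frac12-o(1))\lambda$.
- Otherwise $|\sigma|/\lambda=O(\epsilon)$, and (A.10) gives $R\ge(c_1-o(1))\lambda$.

These bounds hold at $t_1$, and for small $\epsilon$ they strictly improve the assumptions afterwards. The solution is therefore global. Since also $R\ge|\sigma|-C\lambda$, we obtain $R-R_+\ge c\zeta$.

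Finally, for all $t\ge1$, equation (2.3) gives
$$\|F^Y\|_1\le C\big(\|L^Y\|_1t^{-2}+\|Y-Y|_{t=1}\|_1t^{-3}+t^{-2}\big).$$
By (A.5), $\|L_\pm^Y\|_1\le C$, and hence $\|F^Y\|_1\le Ct^{-2}$. The same bound holds for $\bar F^Y$. For $t\ge t_1$ we have $t^{-2}\le C\epsilon^2\langle\tau\rangle^{-2}$, which completes (4.3) and the proof. ∎
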